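\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The Quadratic Gaussian Rate-Distortion-Perception Trade-off with Side Information Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian sources under squared error are the standard solvable case of lossy compression. They remain solvable when the decoder has side information, and also when the reconstruction must have the distribution of the source. What happens when both features are present and common randomness is limited? We consider a memoryless Gaussian vector source, jointly Gaussian side information at the decoder, ordinary squared error and perfect realism. We prove that, without common randomness, no algorithm can approximate the optimal rate to within any fixed additive constant from the covariance matrix and the distortion level. The trade-off therefore has no characterization that can be evaluated, single-letter or otherwise. We also show that no fixed multi-letter extension of the Hamdi--G\"und\"uz inner bound is tight for all Gaussian vector sources. The proof exhibits sources for which the side information acts as analog common randomness, and for which every near-optimal decoder must essentially apply an orthogonal matrix to it. The resulting moment problem for orthogonal matrices is shown to be undecidable, using $\mathrm{MIP}^*=\mathrm{RE}$.
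\end{abstract}

\section{Introduction}

In the problem of Wyner and Ziv \cite{WZ}, an encoder describes a memoryless source $X^n$ to a decoder that holds correlated side information $Z^n$. For jointly Gaussian vectors and squared error, the optimal rate is given by reverse water-filling on the conditional covariance matrix \cite{Wyner,GDV}.

Generative compression has drawn attention to a further requirement, \emph{perfect realism}: the reconstruction $Y^n$ must have the same distribution as $X^n$ \cite{LKK,BM}. The optimal rate then depends on the rate $R_c$ of the randomness shared by the terminals. Without side information, this dependence has a single-letter description \cite{SLY,Wagner}, and the Gaussian vector case has been characterized exactly \cite{Wang}.

Hamdi and G\"und\"uz \cite{HG} combined the two problems. They found the trade-off for unlimited common randomness, evaluated it for scalar Gaussian sources, and gave an inner bound for finite $R_c$. Hamdi, Wagner and G\"und\"uz \cite{HWG} settled several variants with finite $R_c$, among them those in which the encoder also sees $Z^n$ or realism is imposed on the pair $(Y^n,Z^n)$. They left the original problem open, and attributed the difficulty to the question of how far $Z^n$ can serve as common randomness.

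Here we show that this problem has no computable solution, even for Gaussian vectors under squared error. Published uncomputability results for classical channels rely on memory \cite{EP,Agarwal,BSP} or on large networks \cite{Li}. The present setting has one encoder, one decoder and a memoryless source specified by a covariance matrix.

Section~\ref{sec:form} formulates the problem. Section~\ref{sec:main} states the main result and introduces a family of sources whose optimal performance is tied to a set of moments of orthogonal matrices. The two directions of this link are proved in Sections~\ref{sec:conv} and~\ref{sec:ach}. In Section~\ref{sec:mom} we show that the moment problem is undecidable, starting from the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}. Richer sets of unitary moments were previously related to the Connes embedding problem and to that theorem in \cite{HM,GJNS}. Our reduction has access only to the first moment and to one quadratic expression. Section~\ref{sec:final} assembles the proof.

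\section{Problem formulation and a first property}\label{sec:form}

\subsection{Notation}

Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. A string of $n$ letters in $\R^k$ is a column vector in $\R^k\otimes\R^n$. We drop the superscript $n$ on strings. A $k\times k$ matrix $K$ acts on strings as $K\otimes I_n$.

For an $n\times n$ matrix $U$, let $\tau(U)=\frac1n\tr U$. For a $kn\times kn$ matrix $L$ with $n\times n$ blocks $L_{ij}$, let $\av{L}$ be the $k\times k$ matrix with entries $\tau(L_{ij})$. Thus $\av{TT^\top}$ is the empirical covariance of a string $T$. We use the normalized norms
\[
\|L\|_1=\tfrac1n\tr (LL^\top)^{1/2},\qquad \|L\|_2^2=\tfrac1n\tr LL^\top ,
\]
which satisfy $\|\av L\|\le\|L\|_1\le\sqrt k\,\|L\|_2$. A set is \emph{recursively enumerable} (r.e.) if some algorithm lists its elements.

\subsection{Definitions}

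Throughout, $p_{X,Z}$ is a centered Gaussian distribution with nonsingular covariance. An $(n,R,R_c)$ code has common randomness $J$, uniform on $\lfloor e^{nR_c}\rfloor$ values and independent of $(X,Z)\sim p_{X,Z}^{\otimes n}$. The encoder maps $(X,J)$ to a message $M$ with at most $e^{nR}$ values, and the decoder maps $(M,J,Z)$ to $Y$. Both may use private randomness.

\begin{definition}
A triplet $(R,R_c,\Delta)$ is achievable if there are $(n,R,R_c)$ codes with $Y\sim p_X^{\otimes n}$ for all large $n$ and $\limsup_n\frac1n\E\|X-Y\|^2\le\Delta$. Let $\Ab$ be the closure of the set of achievable triplets. For $\Delta>0$, put
\[
R(\Delta)=\min\{R:(R,0,\Delta)\in\Ab\}.
\]
\end{definition}

Gaussian sources with squared error satisfy the uniform integrability assumption of \cite{HG}, by the Cauchy--Schwarz inequality. Hence $\Ab$ is unchanged if the total variation distance between $P_Y$ and $p_X^{\otimes n}$ is only required to vanish \cite[Theorem~5]{HG}.

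\subsection{A multi-letter description}

Let $\cS_n$ be the set of nonnegative triplets for which there is a distribution of $(X,Z,V,Y)$, with $V$ in a Polish space, such that
\begin{gather}
(X,Z)\sim p_{X,Z}^{\otimes n},\quad Y\sim p_X^{\otimes n},\quad Z-X-V,\quad X-(Z,V)-Y,\label{eq:markov}\\
nR\ge I(X;V|Z),\quad n(R+R_c)\ge I(Y;V)-I(Z;V),\quad n\Delta\ge\E\|X-Y\|^2.\nonumber
\end{gather}
Here $I(Z;V)\le I(Z;X)<\infty$. The inner bound of \cite[Theorem~7]{HG} states that $\cS_1\subset\Ab$.

\begin{lemma}\label{lem:multi}
The region $\Ab$ is the closure of $\bigcup_n\cS_n$. The source whose letters are $t$ independent copies of $(X,Z)$ has region $t\Ab$.
\end{lemma}

\begin{IEEEproof}
A code of length $n$ with perfect realism gives a point of $\cS_n$, with $V=(M,J)$. Conversely, the inner bound applied to blocks of $n$ letters gives codes for every length divisible by $n$. For other lengths, draw the leftover letters from $p_X$. After an arbitrarily small increase of $R_c$, reducing $J$ modulo the required range changes its probabilities by a factor $1+o(1)$. Thus $\cS_n\subset\Ab$. Finally, the $n$-letter region of the $t$-fold source is $t\cS_{tn}$, and $\cS_n\subset\cS_{tn}$ by taking independent copies.
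\end{IEEEproof}

\section{Main result}\label{sec:main}

An \emph{instance} consists of a nonsingular rational covariance matrix for $(X,Z)$, of any dimensions, and rationals $R,\Delta>0$. It is \emph{feasible} if $R\ge R(\Delta)$.

\begin{theorem}\label{thm:main}
The set of infeasible instances is not r.e. Moreover:
\begin{enumerate}
\item[(a)] For every constant $c$, no algorithm computes $R(\Delta)$ to within $c$ from the covariance matrix and $\Delta$.
\item[(b)] No algorithm lists, from the same input, lower bounds on $R(\Delta)$ whose supremum is $R(\Delta)$.
\item[(c)] For every $t$, some feasible instance has $(R,0,\Delta)\notin\overline{\cS_t}$.
\end{enumerate}
\end{theorem}

Part (a) excludes water-filling formulas, log-determinant programs and every other description of $\Ab$ that can be evaluated numerically. Part (c) allows arbitrary, not necessarily Gaussian, auxiliary variables. The dimension is part of the input, and we make no claim about any fixed dimension.

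The proof uses the following sets.

\begin{definition}
For a symmetric $k\times k$ matrix $K$, let $\cO_n(K)$ be the convex hull of
\[
\big\{(\av O,\av{OKO^\top}) : O \text{ is an orthogonal } kn\times kn\text{ matrix}\big\},
\]
and let $\cO(K)$ be the closure of $\bigcup_n\cO_n(K)$.
\end{definition}

Direct sums along the time index realize all rational convex combinations. Hence $\cO(K)$ is convex, and each of its points is a limit of pairs coming from single matrices $O$ with $n\to\infty$.

\subsection{A family of sources}

Fix $k\times k$ matrices $K\succ0$, $\Sigma\succ0$ and $\Gamma$ with $\Sigma\succeq\Gamma K\Gamma^\top$, and numbers $\alpha,\kappa>0$. Let $(A,B)$ be centered Gaussian with
\[
\Cov A=K,\qquad \Cov B=\Sigma+\alpha I,\qquad \E BA^\top=\Gamma K,
\]
and let $N\sim\mathcal N(0,I_k)$ be independent of it. Define
\begin{equation}\label{eq:source}
X=(\kappa A,\Lambda B),\qquad Z=A+N,\qquad \Lambda=\big((\Sigma+I)(\Sigma+\alpha I)^{-1}\big)^{1/4}.
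\end{equation}
We study the operating point given by
\begin{gather*}
r_1=\tfrac12\log\det\Big(I+\frac{\Sigma-\Gamma K\Gamma^\top}{\alpha}\Big),\qquad
r_2=\tfrac12\log\frac{\det(I+\Sigma)}{\det(I+K)},\\
\Delta_0=2\tr\big(\Lambda^2(\Sigma+\alpha I)-\Sigma\big).
\end{gather*}
Split the reconstruction as $Y=(Y',Y'')$ according to \eqref{eq:source}, and put $S=\Lambda Y''$. Under perfect realism, the letters of $S$ are i.i.d.\ $\mathcal N(0,I+\Sigma)$. Expanding the squares gives
\begin{equation}\label{eq:dist}
\E\|\Lambda B-Y''\|^2-n\Delta_0=2n\tr\Sigma-2\,\E B^\top S=\E\|B-S\|^2-kn(\alpha+1).
\end{equation}
The other part of the distortion, $\E\|\kappa A-Y'\|^2$, is at most $4n\kappa^2\tr K$.

\subsection{The three ingredients}

Distances between pairs of matrices are measured by the larger of the two operator norms.

\begin{proposition}[Converse]\label{prop:conv}
Suppose that $\|K-I\|\le\frac18$, $\|\Sigma\|\le2$, $\tr\Sigma\ge\tr K$, $r_2\ge0$ and $1\le\alpha\le\bar\alpha$. Suppose that a distribution satisfying \eqref{eq:markov} has
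\[
I(X;V|Z)\le n(r_1+\delta),\quad I(Y;V)-I(Z;V)\le n(r_2+\delta),\quad \E\|X-Y\|^2\le n(\Delta_0+\delta).
\]
Then $(\Gamma,\Sigma)$ is within $c_kr_2+o(1)$ of $\cO_n(K)$. Here $c_k$ depends only on $k$, while $o(1)$ depends only on $(k,\bar\alpha,\delta)$ and vanishes as $\delta\to0$.
\end{proposition}

\begin{proposition}[Achievability]\label{prop:ach}
Suppose that $(\Gamma,\Sigma')\in\cO(K)$ for some $\Sigma'\preceq\Sigma$. Then $\Ab$ contains every nonnegative triplet with
\[
R\ge r_1,\qquad R+R_c\ge r_2,\qquad \Delta\ge\Delta_0+4\kappa^2\tr K.
\]
\end{proposition}

Call a triple $(E,\Gamma,\Phi)$ of rational square matrices of equal size \emph{admissible} if $E$ and $\Phi$ are symmetric of norm at most $1$, $\tr\Phi=\tr E$, and $\|\Gamma\|<1$.

\begin{theorem}\label{thm:mom}
The set of admissible triples with $(\Gamma,\Phi)\notin\cO(E)$ is not r.e.
\end{theorem}

We will take $K=I+\varepsilon E$ and $\Sigma$ close to $I+\varepsilon\Phi$. The matrix $\Phi$ is then visible at order $\varepsilon$, whereas the error $c_kr_2$ in the converse is of order $\varepsilon^2$.

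\section{Converse}\label{sec:conv}

We show that $S$ is almost an orthogonal linear function of the noise $N$. If $V$ were exactly independent of $A$, one could use a maximal correlation argument in the spirit of \cite{Wits}. We only know that $I(A;V)$ is small compared with $n$. To deal with this we add a weak Gaussian observation, a device familiar from \cite{Eldan,EAM}. In this section $o(n)$ means $n\cdot o(1)$, with $o(1)$ as in Proposition~\ref{prop:conv}.

\subsection{Two Gaussian inequalities}

If $T$ is centered Gaussian with covariance at most $\sigma^2I$, then for every $V$,
\begin{equation}\label{eq:mean}
\E\|\E[T|V]\|^2\le2\sigma^2I(T;V).
\end{equation}
This is the Donsker--Varadhan inequality with a linear test function, applied for each value of $V$.

\begin{lemma}\label{lem:hyper}
Let $(T,T')$ be jointly Gaussian with canonical correlations at most $\rho<1$, and let $I(V;T,T')<\infty$. For every $\lambda>0$,
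\[
I(V;T'|T)+\lambda I(V;T|T')\ge\frac{\lambda}{1+\lambda}(1-\rho^2)\,I(V;T').
\]
\end{lemma}

\begin{IEEEproof}
Gaussian hypercontractivity \cite{Nelson}, in its entropic form \cite{CCE,Nair}, states that
\[
\tfrac1qI(V;T)+\tfrac1pI(V;T')\le I(V;T,T')
\]
whenever $p,q\ge1$ and $(p-1)(q-1)\ge\rho^2$. Take $q=1+\lambda$ and $p=1+\rho^2/\lambda$. The left side in the lemma equals $qI(V;T,T')-I(V;T)-\lambda I(V;T')$, so it is at least $(q/p-\lambda)I(V;T')$. Finally, $q/p-\lambda=\lambda(1-\rho^2)/(\lambda+\rho^2)$.
\end{IEEEproof}

\subsection{Consequences of near-optimality}

Put $\Omega=(V,A)$ and
\[
\bar B=\E[B|\Omega],\quad \bar S=\E[S|\Omega],\quad C=\Cov(S|\Omega),\quad \iota=I(A;V|Z).
\]
By \eqref{eq:markov}, $N$ is independent of $(\Omega,B)$, and $S$ is generated from $(V,A+N)$. So $B$ and $S$ are independent given $\Omega$, and \eqref{eq:dist} yields
\begin{equation}\label{eq:split}
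\E\tr\Cov(B|\Omega)+\E\tr C+\E\|\bar B-\bar S\|^2\le kn(\alpha+1)+n\delta.
\end{equation}

We have $I(X;V|Z)=\iota+h(B|A)-h(B|\Omega)$ and $h(B|A)=nr_1+\frac{kn}2\log(2\pi e\alpha)$. The Gaussian maximum entropy bound and $\log x\le x-1$ then give
\[
\E\tr\Cov(B|\Omega)\ge\alpha(kn+2\iota-2n\delta).
\]
Next, $I(S;A|V)\le I(Z;A|V)=I(Z;A)-I(Z;V)$ by data processing. Therefore
\[
I(S;\Omega)\le I(S;V)-I(Z;V)+I(Z;A)\le\tfrac n2\log\det(I+\Sigma)+n\delta,
\]
and the maximum entropy bound gives $\E\log\det C\ge-2n\delta$. With $\varphi(x)=x-1-\log x\ge0$, inequality \eqref{eq:split} now implies
\[
2\alpha\iota+\E\tr\varphi(C)+\E\|\bar B-\bar S\|^2\le(2\alpha+3)n\delta.
\]
Since $\varphi(x)\ge(\sqrt x-1)^2$, we have $|x-1|\le\varphi(x)+2\sqrt{\varphi(x)}$. Hence
\begin{equation}\label{eq:tight}
\iota\le3n\delta,\qquad \E\|C-I\|_1=o(1),\qquad \E\|\bar B-\bar S\|^2=o(n).
\end{equation}
Apply Lemma~\ref{lem:hyper} to $(T,T')=(Z,A)$, with $\rho^2=\frac23$ and $\lambda\to\infty$. As $I(V;Z|A)=0$, this gives the first part of
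\begin{equation}\label{eq:leak}
I(Z;V)\le I(A;V)\le9n\delta,\qquad I(S;V)\le n(r_2+10\delta).
\end{equation}
The second part follows from the first and the assumed bound on $I(Y;V)-I(Z;V)$.

\subsection{The response of the decoder to the noise}

Given $\Omega$, the noise $N$ is exactly standard Gaussian. Define
\[
L=\E[SN^\top|\Omega],\qquad \xi=S-\bar S-LN,\qquad C'=\Cov(\xi|\Omega)=C-LL^\top\succeq0 .
\]
Using fresh randomness, split $N=N_0+N_1$ into independent Gaussian strings with letter covariances $K/2$ and $I-K/2$. Put
\[
A'=A+N_0,\qquad F=\E[S|\Omega,N_0].
\]
Since $Z=A'+N_1$, the string $F$ is a function of $(V,A')$. All squared canonical correlations of $(A,A')$ equal $\frac23$.

We have $F-\bar S=LN_0+\E[\xi|\Omega,N_0]$. The Hermite expansion of $\E[\xi|\Omega,N]$ in $N$ starts at degree two. By Mehler's formula, conditioning on $N_0$ preserves degrees and multiplies squared norms in degree $m$ by at most $(\|K\|/2)^m$. Since $(9/16)^2<1/3$,
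\begin{equation}\label{eq:upper}
\Cov(F|\Omega)\preceq\tfrac12LKL^\top+\tfrac13C'.
\end{equation}

We now bound this covariance from below. Fix a unit vector $u\in\R^k$, and let $f=u^\top F$ and $g=u^\top\bar S$. These are vectors in $\R^n$, with $\E[f|\Omega]=g$ and $\E\|f\|^2\le3n$. Let $G\sim\mathcal N(0,I_n)$ be independent of everything else, and put
\[
s=\delta^{1/3},\qquad W=\sqrt s\,f+G,\qquad V'=(V,W).
\]
We have
\begin{align*}
I(V';A'|A)&=I(W;f|\Omega)\le\tfrac s2\,\E\|f-g\|^2,\\
I(V';A|A')&=I(V;A|A')\le I(V;A)\le9n\delta,\\
I(V';A')&\ge I(W;f|V)\ge\tfrac s2\,\E\|f-\E[f|V']\|^2 .
\end{align*}
The first and third lines use the I-MMSE relation \cite{GSV}: the mutual information across a Gaussian channel is half the integral, over the signal-to-noise ratio, of the minimum mean squared error, which is nonincreasing. Lemma~\ref{lem:hyper}, applied to $V'$ and $(A,A')$ with $\lambda=1/s$, gives
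\begin{equation}\label{eq:poincare}
3\,\E\|f-g\|^2\ge\E\|f\|^2-\E\|\E[f|V']\|^2-o(n).
\end{equation}
Moreover $\E[f|V']=\E[u^\top S|V']$. By \eqref{eq:mean}, data processing and \eqref{eq:leak},
\[
\E\|\E[f|V']\|^2\le6I(S;V)+6I(W;f|V)\le 6I(S;V)+9sn\le6nr_2+o(n).
\]
Since $\E\|f\|^2=\E\|g\|^2+\E\|f-g\|^2$, inequality \eqref{eq:poincare} gives
\[
\E\|g\|^2\le2\,\E\|f-g\|^2+6nr_2+o(n).
\]
Here $\frac1n\E\|g\|^2=u^\top(I+\Sigma-\E\av C)u=u^\top\Sigma u+o(1)$ by \eqref{eq:tight}. As $u$ is arbitrary, \eqref{eq:upper} yields
\begin{equation}\label{eq:key}
\Sigma\preceq\E\av{LKL^\top}+\tfrac23\E\av{C'}+(6r_2+o(1))I.
\end{equation}

\subsection{Extracting an orthogonal matrix}

Write $L=PO$ with $P=(LL^\top)^{1/2}$ and $O$ orthogonal, measurably in $\Omega$. Then $I-P^2=C'+(I-C)$, so
\[
\tr\av{LKL^\top}=\tr K-\tfrac1n\tr\big(OKO^\top(I-P^2)\big)\le\tr K-\tfrac78\|C'\|_1+\tfrac98\|I-C\|_1 .
\]
Take the trace of \eqref{eq:key} and use $\tr\Sigma\ge\tr K$. This gives $(\frac78-\frac23)\E\|C'\|_1\le6kr_2+o(1)$, and hence
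\begin{equation}\label{eq:orth}
\E\|I-P^2\|_1\le29kr_2+o(1).
\end{equation}
For $x\ge0$, both $|x-1|$ and $(x-1)^2$ are at most $|x^2-1|$. Expanding $L=O+(P-I)O$ therefore gives
\begin{equation}\label{eq:close}
\|L-O\|_1\le\|I-P^2\|_1,\qquad \|LKL^\top-OKO^\top\|_1\le4\|I-P^2\|_1 .
\end{equation}

Put $(\Gamma',\Sigma')=\E(\av O,\av{OKO^\top})\in\cO_n(K)$. By \eqref{eq:key}--\eqref{eq:close}, every eigenvalue of $\Sigma-\Sigma'$ is at most $c'_kr_2+o(1)$, for a constant $c'_k$. These eigenvalues sum to $\tr\Sigma-\tr K\ge0$. Hence $\|\Sigma-\Sigma'\|\le kc'_kr_2+o(1)$.

It remains to compare $\Gamma$ with $\Gamma'$. The Gaussian string $N'=A-KN$ is independent of $Z$, and $I(N';V,Z)=\iota$. By \eqref{eq:mean}, $\E\|\E[N'|V,Z]\|^2=o(n)$. Since $S$ and $N'$ are independent given $(V,Z)$, the Cauchy--Schwarz inequality gives $\E\av{SN'^\top}=o(1)$. Using \eqref{eq:tight},
\[
\Gamma K=\E\av{\bar BA^\top}=\E\av{SA^\top}+o(1)=\E\av{SN^\top}K+o(1)=\E\av LK+o(1).
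\]
By \eqref{eq:orth} and \eqref{eq:close}, $\|\Gamma-\Gamma'\|\le29kr_2+o(1)$. This proves Proposition~\ref{prop:conv}.

\section{Achievability}\label{sec:ach}

\subsection{Informal outline}

Each codeword consists of an orthogonal matrix and an offset. The encoder selects one that maps $A$ close to $B$, and the decoder applies it to $Z$. The entropy of $Z$ passes into the reconstruction, although the terminals never agree on $A$.

For example, let $k=1$, $\Gamma=0$ and $\Sigma\ge K$, so that $(A,Z)$ is independent of $B$. Proposition~\ref{prop:ach} applies. If $\sigma^2$ is the variance of $\Lambda B$ and $I_0=\frac12\log(1+K)$, then
\[
\Delta_0=2\sigma^2\Big(1-\sqrt{(1-e^{-2r_1})(1-e^{-2(r_2+I_0)})}\Big).
\]
This is the Gaussian trade-off without side information \cite{SLY,Wagner}, with the common randomness rate increased by $I_0$, the full mutual information between a letter of $A$ and a letter of $Z$.

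\subsection{Two lemmas}

In this section, limits are taken as $n\to\infty$. The first lemma corrects a distribution at small mean squared cost.

\begin{lemma}\label{lem:round}
Let $T$ be a string having a density, with $\av{TT^\top}\to\Theta\succ0$ in $L^1$. Let $T^\circ$ be an independent string with i.i.d.\ $\mathcal N(0,\Theta)$ letters, and define the \emph{correction}
\[
T^\sharp=\av{T^\circ T^{\circ\top}}^{1/2}\av{TT^\top}^{-1/2}\,T .
\]
Then $\E\|T^\sharp-T\|^2=o(n)$. If $Q$ is an independent Haar orthogonal $n\times n$ matrix, then $(I\otimes Q)T^\sharp$ has the distribution of $T^\circ$.
\end{lemma}

\begin{IEEEproof}
We have $\frac1n\|T^\sharp-T\|^2=\tr(\av{T^\circ T^{\circ\top}}^{1/2}-\av{TT^\top}^{1/2})^2$. By the Powers--St{\o}rmer inequality, this is at most the trace norm of $\av{T^\circ T^{\circ\top}}-\av{TT^\top}$, whose mean vanishes. The strings $T^\sharp$ and $T^\circ$ have the same empirical covariance, so they differ by an orthogonal transformation of the time index. The distribution of $T^\circ$ is invariant under such transformations.
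\end{IEEEproof}

The second lemma is a form of the Wasserstein continuity of entropy \cite{PW}.

\begin{lemma}\label{lem:ent}
Let $T,T'$ be square-integrable strings with $\E\|T'-T\|^2=o(n)$. Let $G$ be independent of $(T,T',\mu)$, with i.i.d.\ Gaussian letters of a fixed nonsingular covariance. Then $h(T'+G|\mu)\ge h(T+G|\mu)-o(n)$.
\end{lemma}

\begin{IEEEproof}
Split $G=G_1+G_2$ into independent parts carrying fractions $s$ and $1-s$ of its covariance. Conditioning on $T'-T+G_1$ gives
\[
h(T'+G|\mu)\ge h(T+G_2|\mu)-I(T'-T;\,T'-T+G_1|\mu)\ge h(T+G_2|\mu)-o(n)/s .
\]
By data processing, $h(T+G_2|\mu)-h(G_2)\ge h(T+G|\mu)-h(G)$. Now let $s\to0$ sufficiently slowly.
\end{IEEEproof}

\subsection{Construction of the auxiliary variable}

Choose orthogonal matrices $O$, with $n\to\infty$, such that $(\av O,\av{OKO^\top})\to(\Gamma,\Sigma')$. Let $A^*,\mu,N^*,\tilde N$ be independent strings with i.i.d.\ centered Gaussian letters of covariances $K$, $\Sigma-\Sigma'$, $\alpha I$ and $I$. Put
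\[
T^*=(A^*,\;OA^*+\mu+N^*).
\]
Let $\Theta$ be the letter covariance of $(A,B)$. Then $\E\av{T^*T^{*\top}}\to\Theta$. As $T^*$ is Gaussian with covariance bounded in operator norm, $\av{T^*T^{*\top}}\to\Theta$ in $L^1$. Also
\begin{equation}\label{eq:hT}
h(T^*|\mu)=h(A^*)+h(N^*)=\tfrac n2\log\det(2\pi e\Theta)-nr_1 .
\end{equation}

Fix $\eta\in(0,1)$ so small that $\Cov(T^*|\mu)\succeq2\eta I$ for all $n$. Write $T^*=T_0+G$, with $G\sim\mathcal N(0,\eta I)$ independent of $(T_0,\mu)$. Define successively
\[
(\tilde A,\tilde B)=T_0^\sharp+G,\qquad \tilde Z=\tilde A+\tilde N,\qquad S_0=\sqrt{1-\eta}\,(O\tilde Z+\mu),\qquad \tilde S=S_0^\sharp+G'.
\]
Here $G'$ is a fresh string with i.i.d.\ $\mathcal N(0,\eta(I+\Sigma))$ letters. The two corrections use fresh randomness, and their target covariances are $\Theta-\eta I$ and $(1-\eta)(I+\Sigma)$. Lemma~\ref{lem:round} applies to $S_0$ because $O\tilde Z+\mu$ is within mean square $o(n)$ of $OA^*+O\tilde N+\mu$, whose empirical covariance tends to $I+\Sigma$.

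Let $Q$ be an independent Haar matrix. Obtain $A,B,Z,S$ by applying $I\otimes Q$ to $\tilde A,\tilde B,\tilde Z,\tilde S$, and put
\[
V=(Q,\mu),\qquad Y''=\Lambda^{-1}S .
\]
Draw $Y'$ from $Y''$ through the memoryless channel that describes $\kappa A$ given $\Lambda B$.

By Lemma~\ref{lem:round} and the rotation invariance of $G$ and $G'$, both $X=(\kappa A,\Lambda B)$ and $Y$ have distribution $p_X^{\otimes n}$. The string $Z-A$ is standard Gaussian and independent of $(X,V)$. The string $Y$ is generated from $(Z,V)$ and fresh randomness. So \eqref{eq:markov} holds.

\subsection{Rates and distortion}

By Lemma~\ref{lem:ent} and \eqref{eq:hT},
\[
I(X;V|Z)\le I(X;V)=h(A,B)-h(T_0^\sharp+G|\mu)\le nr_1+o(n).
\]
By Lemma~\ref{lem:ent} again,
\[
h(S|V)\ge h(S_0+G'|\mu)-o(n)\ge h(S_0|\mu)-o(n)=h(Z|V)+\tfrac{kn}2\log(1-\eta)-o(n).
\]
Since $I(Y;V)=I(S;V)$ and $h(S)-h(Z)=nr_2$, we obtain
\[
I(Y;V)-I(Z;V)\le nr_2-\tfrac{kn}2\log(1-\eta)+o(n).
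\]
Finally, $\E B^\top S=\sqrt{1-\eta}\,n\tr\Sigma+o(n)$. Use \eqref{eq:dist} and Lemma~\ref{lem:multi}, and let $n\to\infty$ and then $\eta\to0$. This proves Proposition~\ref{prop:ach}.

\section{The moment problem}\label{sec:mom}

We use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} in the following form; see also \cite[Theorem~1.1]{BCV}.

\begin{theorem}[\cite{MIP}]\label{thm:mip}
An algorithm maps each Turing machine to a finite set of questions, a rational distribution $\pi$ on pairs of questions, an answer set $\{0,1\}^\ell$ and a $\{0,1\}$-valued predicate $w$, with the following property. Given a projective measurement $(P^x_a)_a$ on $\mathbb C^n$ for each question $x$, call
\[
\sum_{x,y,a,b}\pi(x,y)\,w(x,y,a,b)\,\tau(P^x_aP^y_b)
\]
the value of this family. If the machine halts, some family has value $1$. Otherwise every family, for every $n$, has value at most $\frac12$.
\end{theorem}

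Identifying $\mathbb C^n$ with $\R^{2n}$ preserves the value, so we may restrict attention to real measurements.

\subsection{Cascades}

Fix a basis $v_1,\dots,v_k$ of $\R^k$, and let $\Pi_s=v_sv_s^\top/\|v_s\|^2$. For an orthogonal $n\times n$ matrix $U$, the matrix
\[
D_s(U)=I+\Pi_s\otimes(U-I)
\]
is orthogonal. A \emph{cascade} is a product $O=D_k(U_k)\cdots D_1(U_1)$. Expanding it gives
\begin{equation}\label{eq:expand}
O-I=\sum_{q\ge1}\ \sum_{s_1<\dots<s_q}\Pi_{s_q}\cdots\Pi_{s_1}\otimes(U_{s_q}-I)\cdots(U_{s_1}-I).
\end{equation}

\begin{lemma}\label{lem:game}
From a Turing machine one can compute a rational basis $v_1,\dots,v_k$ and finitely many rational affine functionals $\psi_i$ on $k\times k$ matrices, with the following property. If the machine halts, some cascade has $\psi_i(\av O)=1$ for all $i$. Otherwise no sequence of cascades has $\liminf\psi_i(\av O)\ge1$ for all $i$.
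\end{lemma}

\begin{IEEEproof}
Introduce noncommuting variables $g_{x,1},\dots,g_{x,\ell}$ for each question $x$. Real projective measurements correspond to $\ell$ commuting symmetric involutions, through
\[
P^x_a=\prod_i\tfrac12\big(1+(-1)^{a_i}g_{x,i}\big).
\]
The value thus becomes $\tau(p(g))$, for a rational polynomial $p$. Let $\mathcal F$ consist of $p$ and all words $g_{x,i}^2$ and $(g_{x,i}g_{x,j})^2$. If the machine halts, some orthogonal matrices $g$ give every member of $\mathcal F$ normalized trace $1$.

Conversely, suppose that all these traces have limit inferior at least $1$ along a sequence of tuples of orthogonal matrices. The words then tend to $I$ in $\|\cdot\|_2$. For each $x$, repair $g_{x,1},\dots,g_{x,\ell}$ in turn: symmetrize the matrix, average it over conjugation by the finite group generated by those already repaired, and take its sign, with $\operatorname{sign}0=1$. Each operation moves the matrix by $o(1)$ in $\|\cdot\|_2$, and the results are commuting symmetric involutions. Their value eventually exceeds $\frac12$, so the machine halts.

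It remains to read these traces from $\av O$. Expand each member of $\mathcal F$ in monomials in the shifted variables $g-1$. Build a directed graph, starting with one vertex for each variable. For each nonconstant monomial $(g_q-1)\cdots(g_1-1)$ that occurs, add:
\begin{itemize}
\item a path $y_1\to\dots\to y_q$ on new vertices;
\item for each $j\le q$, a new sink $z_j$, with edges $y_j\to z_j$ and $g_j\to z_j$.
\end{itemize}
This graph is acyclic and has at most one directed path between any two vertices. Number the vertices so that edges point to larger numbers. In the space indexed by vertices and edges, let $v_s$ be the indicator of the vertex $s$ and its incident edges. These vectors are linearly independent. For $s\ne t$, the product $v_s^\top v_t$ is $1$ if $s$ and $t$ are adjacent, and $0$ otherwise. Complete them to a basis with a rational orthogonal basis of their orthogonal complement, whose members we treat as isolated vertices.

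In \eqref{eq:expand}, the product $\Pi_{s_q}\cdots\Pi_{s_1}$ vanishes unless $s_1\to\dots\to s_q$ is a path. In that case it is a nonzero rational multiple of $v_{s_q}v_{s_1}^\top$. The matrices $v_tv_s^\top$ are linearly independent, and a path is determined by its endpoints. So for each path, including those with one vertex,
\[
\tau\big((U_{s_q}-I)\cdots(U_{s_1}-I)\big)
\]
is a computable rational affine function of $\av O$.

Take as functionals $\psi_i$ the quantities $\tau(U_zU_s)$, for all edges $s\to z$ into sinks, and the normalized traces of the members of $\mathcal F$, with each monomial evaluated on its own path. If the machine halts, assign the matrices $g$ to the variable vertices and take $U_{y_j}=g_j$ and $U_{z_j}=g_j^{-1}$. All functionals then equal $1$. Conversely, if the functionals of the first kind tend to $1$, then $\|U_{y_j}-U_{g_j}\|_2\to0$. Those of the second kind then differ by $o(1)$ from the traces of $\mathcal F$ at the matrices $U_g$. If they too have limit inferior at least $1$, the machine halts.
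\end{IEEEproof}

\subsection{Recognizing cascades}

Let $e_1,\dots,e_k$ be the orthonormal basis obtained by Gram--Schmidt from $v_1,\dots,v_k$. Let $f_k,\dots,f_1$ be obtained in the same way from $v_k,\dots,v_1$. For an orthogonal $kn\times kn$ matrix $O$, put
\[
O[i,j]=(f_i^\top\otimes I)(O-I)(e_j\otimes I).
\]
The next lemma is a stable block version of the factorization of an orthogonal map along a flag; compare \cite{BW}.

\begin{lemma}\label{lem:flag}
A cascade has $O[i,j]=0$ for all $i<j$. Conversely, if a sequence of orthogonal matrices, with arbitrary $n$, has $\|O[i,j]\|_2\to0$ for all $i<j$, then its $\|\cdot\|_2$-distance to the set of cascades tends to zero.
\end{lemma}

\begin{IEEEproof}
The condition $O[i,j]=0$ for all $i<j$ says that $O-I$ maps $e_j\otimes\R^n$ into $\spn(v_j,\dots,v_k)\otimes\R^n$. For a cascade this follows from \eqref{eq:expand}, because $\Pi_se_j=0$ for $s<j$.

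For the converse, all identities and inclusions below hold up to matrices that are bounded in operator norm and $o(1)$ in $\|\cdot\|_2$. We construct $U_k,\dots,U_1$ so that $O_m=D_{m+1}(U_{m+1})^{-1}\cdots D_k(U_k)^{-1}O$ satisfies
\begin{equation}\label{eq:ind}
(O_m-I)(e_j\otimes\R^n)\subset\spn(v_j,\dots,v_m)\otimes\R^n\quad\text{for all }j.
\end{equation}
The span is zero for $j>m$. The case $m=k$ is the hypothesis, and the case $m=0$ is the conclusion.

Assume \eqref{eq:ind}. Write $e_m=bv_m+e'$, with $b\ne0$ and $e'\perp v_m$. Then
\[
O_m(e_m\otimes I)=e'\otimes I+bv_m\otimes U
\]
for some bounded matrix $U$. The left side is an isometry, so $U^\top U=I$. Let $U_m$ be an orthogonal polar factor of $U$. Then $O_{m-1}$ fixes $e_j\otimes\R^n$ pointwise for all $j\ge m$. Being orthogonal, so does its transpose, and the range of $O_{m-1}-I$ is therefore orthogonal to $e_m\otimes\R^n$. Also, $O_{m-1}-O_m$ has range in $v_m\otimes\R^n$. For $j<m$,
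\[
\spn(v_j,\dots,v_m)\cap e_m^\perp=\spn(v_j,\dots,v_{m-1}),
\]
so \eqref{eq:ind} holds for $m-1$. Each step multiplies the errors by a constant that depends only on the basis.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:mom}}

Given a machine, apply Lemma~\ref{lem:game}. For an integer $\theta\ge8k$, define the rational matrices
\[
E=\sum_j\theta^{2(j-k)}e_je_j^\top,\qquad H=\sum_i\theta^{2(k-i)-1}f_if_i^\top,
\]
and the affine functional $\chi(\Gamma,\Phi)=\tr H(\Phi-\Gamma E-E\Gamma^\top+E)$. For every orthogonal $O$,
\begin{equation}\label{eq:pen}
\chi(\av O,\av{OEO^\top})=\sum_{i,j}\theta^{2(j-i)-1}\|O[i,j]\|_2^2 .
\end{equation}
The weights are at least $\theta$ for $i<j$, and at most $1/\theta$ otherwise. Let $\mathcal H$ be the affine space of pairs $(\Gamma,\Phi)$ with $\Phi$ symmetric and $\tr\Phi=\tr E$. It contains $\cO(E)$. Put
\[
\mathcal P_\theta=\{(\Gamma,\Phi)\in\mathcal H:\ \chi(\Gamma,\Phi)\le1,\ \ \psi_i(\Gamma)\ge1-1/\theta\text{ for all }i\}.
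\]

\emph{If the machine does not halt, then $\cO(E)\cap\mathcal P_\theta$ is empty for some $\theta$.} Otherwise, for each $\theta$, the moments of some orthogonal matrix satisfy $\chi\le2$ and $\psi_i\ge1-2/\theta$. By \eqref{eq:pen} and Lemma~\ref{lem:flag}, these matrices approach cascades as $\theta\to\infty$. This contradicts Lemma~\ref{lem:game}.

\emph{If the machine halts, then for every $\theta$ the set $\cO(E)$ contains a point $\omega$ with $\chi\le\frac12$ and all $\psi_i=1$.} Indeed, the cascade of Lemma~\ref{lem:game} has $\chi\le\|O-I\|_2^2/\theta\le4k/\theta$.

We next replace $\mathcal P_\theta$ by a finite list. The pairs $(O,OEO^\top)$, with $O$ orthogonal of size $k$, affinely span $\mathcal H$. To see this, suppose that $\tr(G_1O)+\tr(G_2OEO^\top)$ is constant, with $G_2$ symmetric. Comparing $O$ with $-O$ gives $G_1=0$. Matching the eigenvectors of $E$ to those of $G_2$ in all possible orders shows that $G_2$ is scalar, because the eigenvalues of $E$ are distinct. Rational orthogonal matrices are dense in the orthogonal group. A search therefore finds a simplex $\mathcal T\subset\cO(E)$ with rational vertices and nonempty interior in $\mathcal H$.

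The diameter of $\cO(E)$ is at most $2$. So we can compute a rational $t\in(0,1)$, without knowing $\omega$, such that
\[
(1-t)\omega+t\mathcal T\subset\cO(E)\cap\mathcal P_\theta
\]
for every $\omega$ as above. We can also compute a rational grid in $\mathcal H$ that meets the interior of every set $(1-t)\omega+t\mathcal T$ with $\omega\in\mathcal H$. Let $\mathcal L_\theta$ be the finite list of grid points in $\mathcal P_\theta$ for which $(E,\Gamma,\Phi)$ is admissible. Rational points of the interior of $\cO(E)$ in $\mathcal H$ give admissible triples. Hence the machine fails to halt if and only if, for some $\theta$, every point of $\mathcal L_\theta$ lies outside $\cO(E)$.

If the set in Theorem~\ref{thm:mom} were r.e., we could therefore list the machines that do not halt. This is impossible, and the theorem follows.

\section{Proof of the main result}\label{sec:final}

Let $(E,\Gamma,\Phi)$ be admissible. For $\varepsilon\in\{\frac18,\frac19,\dots\}$, put
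\[
K=I+\varepsilon E,\qquad \Sigma_0=I+\varepsilon\Phi+4\varepsilon^2I .
\]
Since $\tr\Phi=\tr E$ and $x-x^2\le\log(1+x)\le x$ for $|x|\le\frac12$, the choice $\Sigma=\Sigma_0$ gives
\[
\tfrac12k\varepsilon^2\le r_2\le2k\varepsilon^2 .
\]
As $\|\Gamma\|<1$, for all small $\varepsilon$ we have $\Sigma_0\succ\Gamma K\Gamma^\top$, and $r_1>r_2$ at $\alpha=1$. Both conditions are decidable, and we keep only the values of $\varepsilon$ that satisfy them. The rate $r_1$ decreases strictly to zero as $\alpha$ grows, so there is a unique, computable $\alpha_0>1$ at which $r_1=r_2$.

To obtain rational sources, we use $(\alpha,\Lambda)$ as parameters. By \eqref{eq:source},
\[
\Sigma=(\alpha\Lambda^4-I)(I-\Lambda^4)^{-1},
\]
and this change of parameters is a homeomorphism near $(\alpha_0,\Sigma_0)$. For each integer $j\ge2$, a search thus finds a rational $\alpha>1$ and a rational symmetric $\Lambda$, with $0\prec\Lambda\prec I$, such that
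\[
|\alpha-\alpha_0|<1/j,\qquad \Sigma_0\prec\Sigma\prec\Sigma_0+I/j .
\]
Take $\kappa=1/j$. The covariance matrix of the source \eqref{eq:source} is then rational and nonsingular. Choose rationals $R$ and $\Delta$ exceeding $\max(r_1,r_2)$ and $\Delta_0+4\kappa^2\tr K$, respectively, by less than $1/j$. Call this instance $\mathcal I(\varepsilon,j)$. We claim that
\begin{equation}\label{eq:equiv}
(\Gamma,\Phi)\in\cO(E)\iff\mathcal I(\varepsilon,j)\text{ is feasible for all }\varepsilon\text{ and }j .
\end{equation}

Note that $\cO_n(K)=\{(\Gamma',I+\varepsilon\Phi'):(\Gamma',\Phi')\in\cO_n(E)\}$. The forward implication is therefore Proposition~\ref{prop:ach}, with $\Sigma'=I+\varepsilon\Phi$. For the reverse implication, fix $\varepsilon$ and let $j\to\infty$. Then $R-r_1$, $R-r_2$ and $\Delta-\Delta_0$ vanish. By Lemma~\ref{lem:multi}, Proposition~\ref{prop:conv} applies with $\delta\to0$ and $\bar\alpha=\alpha_0+1$. Thus $(\Gamma,\Sigma_0)$ is within $2kc_k\varepsilon^2$ of $\cO(K)$, and $(\Gamma,\Phi)$ is within $(2kc_k+4)\varepsilon$ of $\cO(E)$. Letting $\varepsilon\to0$ proves \eqref{eq:equiv}.

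By \eqref{eq:equiv}, a listing of the infeasible instances would give a listing of the admissible triples with $(\Gamma,\Phi)\notin\cO(E)$. Theorem~\ref{thm:mom} excludes this, which proves the first assertion of Theorem~\ref{thm:main}.

An algorithm as in (b) would detect every case of $R<R(\Delta)$, so (b) follows. By Lemma~\ref{lem:multi}, an algorithm as in (a), run on $t$ copies of the source at distortion $t\Delta$, would give $R(\Delta)$ to within $c/t$. So (a) follows from (b).

For (c), fix $t$. Membership in $\cO_t(E)$ is decidable, by Carath\'eodory's theorem and Tarski's decision procedure for the reals. By Theorem~\ref{thm:mom}, some admissible triple therefore has $(\Gamma,\Phi)\in\cO(E)\setminus\cO_t(E)$. All of its instances $\mathcal I(\varepsilon,j)$ are feasible. If they all had $(R,0,\Delta)\in\overline{\cS_t}$, the proof of the reverse implication in \eqref{eq:equiv}, with $n=t$, would place $(\Gamma,\Phi)$ in the compact set $\cO_t(E)$. This contradiction proves (c).

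\section{Conclusion}

We have studied Wyner--Ziv coding with perfect realism for Gaussian vectors under squared error, and shown that the optimal rate without common randomness cannot be approximated by any algorithm. The cause is the second role of the side information: the decoder can rotate it into the reconstruction, where it replaces common randomness, and finding the best rotation across many letters is undecidable. The proof uses sources of unbounded dimension. It leaves open whether the trade-off is computable in each fixed dimension, and whether it is computable for sources made of independent scalar pairs.

\end{document}
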